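\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb R}
\newcommand{\KP}{\mathcal K_P}
\newcommand{\net}{\mathcal N}
\newcommand{\PosSLP}{\textup{PosSLP}}
\newcommand{\Solve}{\textsc{Solve}}

\begin{document}
\title{Geodesics in CAT(0) cubical complexes in almost linear time,\\
and the complexity of computing them exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\textbf{Abstract.}
We compute geodesics in a CAT(0) cubical complex to within $\epsilon$ in deterministic time $m^{1+o(1)}\log(1/\epsilon)$, where $m$ is the size of the Hasse diagram of the poset with inconsistent pairs $P$ that encodes the complex.
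Here $m\le |P|^2$, and the previous bound, due to Hayashi, was $O(|P|^7\log(|P|/\epsilon))$.
The bit complexity can be made $(m\log(1/\epsilon))^{1+o(1)}$.
The algorithm rests on a formula expressing the distance as the value of a single convex network problem.
We also show that finding the exact sequence of cells visited by a geodesic is polynomial time equivalent to PosSLP, the problem of deciding the sign of an integer given by an arithmetic circuit.
\end{quote}

\section{Introduction}
Shortest paths in polyhedral spaces are NP-hard to compute already in dimension three~\cite{Can}.
Global non-positive curvature changes the picture, since in a CAT(0) space every locally shortest path is the unique geodesic between its ends~\cite{Bri}.
Many of the CAT(0) spaces met in computation are built from cubes.
Examples are spaces of phylogenetic trees~\cite{Bil} and many state complexes of reconfigurable systems~\cite{Abr}.

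Polynomial time algorithms were first found for special classes: tree spaces by Owen and Provan~\cite{OwePro}, orthant spaces by Miller, Owen and Provan~\cite{Mil}, and two-dimensional complexes by Chepoi and Maftuleac~\cite{CheMaf}.
Ardila, Owen and Sullivant~\cite{Ard} encoded an arbitrary finite CAT(0) cubical complex $\KP$ by a \emph{poset with inconsistent pairs (PIP)} $P$, which can be exponentially smaller than the complex.
They gave an algorithm that repeatedly improves a sequence of cubes, with no polynomial bound on the number of improvements.
They also showed that the breakpoints of a geodesic need not be expressible by radicals.

The first polynomial bound in general is due to Hayashi~\cite{Hay}.
By repeatedly replacing the breakpoints of a path by midpoints, his algorithm finds a path of length at most $d(p,q)+\epsilon$ in $O(n^7\log(n/\epsilon))$ time, where $n=|P|$, with coordinates of $O(\log(n/\epsilon))$ bits.
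To our knowledge this bound has not been improved.
Two questions remain.
How fast can a geodesic be approximated?
And can its sequence of cells be found exactly in polynomial time?

\paragraph{Main result.}
Let $m\le n^2$ be the size of the Hasse diagram of $P$, that is, the total number of elements, cover relations and minimal inconsistent pairs.
Our answer to the first question is Theorem~\ref{thm:main}:
\begin{quote}
Given $P$, points $p,q\in\KP$ and $0<\epsilon\le 1/2$, a path from $p$ to $q$ of length at most $d(p,q)+\epsilon$ can be found deterministically with $m^{1+o(1)}\log(1/\epsilon)$ operations on numbers of $O(\log(m/\epsilon))$ bits.
It can also be found with $(m\log(1/\epsilon))^{1+o(1)}$ bit operations.
\end{quote}
Thus the exponent of $n$ drops from $7$ to $2+o(1)$ in general, and to $1+o(1)$ for sparse diagrams.
Nothing is assumed about the dimension, the position of the points, or the relation between $\epsilon$ and $m$.

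The second question leads to \PosSLP: given a straight-line program that builds an integer from $1$ by additions, subtractions and multiplications, decide whether this integer is positive~\cite{All}.
This problem is at least as hard as comparing sums of square roots, and it is not known to lie in NP.
We prove in Theorem~\ref{thm:exact}:
\begin{quote}
The sequence of cells visited by the geodesic can be found in polynomial time if and only if \PosSLP{} can be solved in polynomial time.
The hardness holds even for geodesics between vertices.
\end{quote}

Both results start from a formula for the distance (Theorem~\ref{thm:schedule}).
Regard each coordinate $i$ in which $p$ and $q$ differ as a job, with precedence constraints read off from $P$.
Then $2d(p,q)$ is the minimum of $T+\sum_i (p_i-q_i)^2/\tau_i$ over all schedules, where $T$ is the total time and $\tau_i$ is the duration of job $i$.
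The closest earlier statements that we know are the local ``zero-tension'' and ``no-shortcut'' conditions of~\cite{Ard}, extended to $\ell^p$-metrics in~\cite{Hae}.
Convex programs of this shape are familiar in energy-aware scheduling~\cite{Aup,Sim}.

We solve the program by calls to the almost linear time minimum cost flow algorithm of Chen et al.~\cite{Che}, in its deterministic form~\cite{Bra}.
Those papers also treat convex costs, provided that all quantities are quasi-polynomially bounded.
To obtain almost linear dependence on $\log(1/\epsilon)$ in the whole range, we follow a logarithmic barrier path and give the flow algorithm only numbers of logarithmic length.
Several of the ingredients have precedents: separating variables by scale~\cite{Vav}, piecewise linear approximation and iterative refinement~\cite{Hoc,Adi}, and recursion on the precision as in fast gcd algorithms~\cite{Sch}.
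For the exact problem, combining Newton's method with a separation bound follows~\cite{All}, and simulating a circuit by very small signals is in the spirit of~\cite{Ete}.

\paragraph{Application.}
Geodesics in a CAT(0) state complex describe optimal motions of a reconfigurable system~\cite{Abr,Ard}.
Our output is a timetable for such a motion: it says when each elementary move starts and ends.
Geodesics are also the basic subroutine of the algorithms for means, medians and enclosing balls in~\cite{Goo}, where our algorithm can replace the earlier ones.

\paragraph{Organization.}
Section~\ref{sec:net} solves a class of convex problems on networks and involves no geometry.
Section~\ref{sec:geo} proves the distance formula and deduces the main theorem.
Section~\ref{sec:exact} treats the exact problem.
An \emph{operation} is a comparison or an arithmetic operation on integers, including division with remainder, shifts and taking the bit length.
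Rationals are stored as pairs of integers.

\section{Solving convex problems on networks}\label{sec:net}

\subsection{Network}
Digraphs $(V,A)$ may have loops and parallel arcs; isolated vertices are discarded.
For $x\in\real^V$ and an arc $e$ from $v$ to $v'$, put $(\nabla x)_e=x_{v'}-x_v$.
The vectors $\nabla x$ are the \emph{tensions}.
Their orthogonal complement consists of the \emph{circulations}, whose entries may have either sign.

\begin{thm}[van den Brand et al.~{\cite[Theorem 1.1]{Bra}}]\label{thm:mcf}
In a digraph with $M$ arcs whose capacities and costs are integers of absolute value $M^{O(1)}$, an integral minimum cost circulation can be computed deterministically in $M^{1+o(1)}$ time.
\end{thm}
This algorithm uses words of polylogarithmic length, so the bound also holds for bit operations.
In the rest of this section, $M$ is an integer that is at least a sufficiently large absolute constant $M_0$.

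\begin{defi}[network]
A \emph{network} $\net$ is a digraph with at most $M$ arcs, in which each arc $e$ carries a \emph{scale} $\sigma_e\in 2^{\mathbb Z}$ and rationals $\alpha_e,\beta_e,\rho_e$ satisfying
\begin{equation}\label{eq:class}
\beta_e,\rho_e\ge0,\qquad 1\le\beta_e+\rho_e^2\le4,\qquad \rho_e-1/2\le\alpha_e\le M^2 .
\end{equation}
For $0<\lambda\le1$ and real $z$ with $u=u_e(z):=1+\rho_ez>0$, the \emph{cost} and the \emph{radius} of $e$ are
\[
g_{e,\lambda}(z)=\alpha_ez+\frac{\beta_ez^2}{u}-\lambda\log u,\qquad
r_{e,\lambda}(z)=\Bigl(\frac{\beta_e}{\lambda u^3}+\frac{\rho_e^2}{u^2}\Bigr)^{-1/2}.
\]
A vector $z\in\real^A$ is \emph{admissible} if $(\sigma_ez_e)_e$ is a tension and $u_e(z_e)>0$ for all $e$.
\end{defi}
We drop subscripts that are clear from the context. Differentiation gives
\begin{equation}\label{eq:deriv}
g'(z)=\alpha+\frac{\beta z(1+u)}{u^2}-\frac{\lambda\rho}{u},\qquad
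0<g''(z)=\frac{2\beta}{u^3}+\frac{\lambda\rho^2}{u^2}\le\frac{2\lambda}{r(z)^2}.
\end{equation}
Since $\rho\, r(z)\le u(z)$, we also have
\begin{equation}\label{eq:stable}
|z'-z|\le r(z)/4\quad\Longrightarrow\quad 3/4\le u(z')/u(z)\le5/4\ \text{ and }\ 1/2\le r(z')/r(z)\le2 .
\end{equation}

\begin{lem}\label{lem:bounds}
The function $\sum_eg_{e,\lambda}(z_e)$ has a unique admissible minimizer $z^\lambda$.
The vector $y^\lambda$ given by $y^\lambda_e=g'_{e,\lambda}(z_e^\lambda)/\sigma_e$ is a circulation.
For every arc, $|z^\lambda_e|\le4M^5$ and $u_e(z_e^\lambda)\ge\lambda/(2M^5)$.
\end{lem}
\begin{proof}
We claim that $\alpha z+\beta z^2/u\ge|z|/2-M^4$ whenever $u>0$.
For $z\ge0$ we have $\rho z\ge\rho^2z^2/u$ and $u\le(\beta+\rho^2)(1+z)$, so the left side is at least $-z/2+z^2/(1+z)\ge z/2-1$.
For $z<0$ we have $u\le1$ and $\rho|z|<1$, so it is at least $-M^2|z|+z^2-1\ge|z|/2-M^4$.

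Hence each strictly convex function $g_e$ tends to infinity at both ends of its domain.
As $0$ is admissible, there is a unique minimizer $z=z^\lambda$.
Stationarity says that $y^\lambda$ is orthogonal to all tensions, so it is a circulation.
In particular, by \eqref{eq:deriv} and the claim,
\[
0=\sum_ez_eg_e'(z_e)\ge\sum_e\Bigl(\frac{|z_e|}2+\frac{\lambda}{u_e(z_e)}-M^4-1\Bigr),
\]
which gives both bounds.
\end{proof}

Put $r^\lambda_e=r_{e,\lambda}(z_e^\lambda)$.
A vector $\tilde z$, not necessarily admissible, is a \emph{$\delta$-approximation at $\lambda$} if $|\tilde z_e-z_e^\lambda|\le\delta r_e^\lambda$ for all $e$.

Let $I_e$ be the interval of all $z$ with $|z|\le5M^5$ and $u_e(z)\ge\lambda/(4M^5)$.
It contains $0$ and $z_e^\lambda$.
By \eqref{eq:class} and the explicit formulas, we can fix a power of two $K$, depending only on $M$ and $\lambda$, with $(M/\lambda)^5\le K\le(M/\lambda)^{O(1)}$ and the following properties for all $z\in I_e$:
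\begin{itemize}\setlength{\itemsep}{0pt}
\item each of $|z|$, $|g'|$, $g''$, $1/g''$, $r$, $1/r$ is at most $K$;
\item changing each of $z,\alpha,\beta,\rho$ by at most $\gamma\le1/K$, while keeping $\beta\ge0$, changes $g'$ and $r$ by at most $K\gamma$.
\end{itemize}

\subsection{Algorithm}
The algorithm uses three subroutines, whose proofs are given in Section~\ref{subsec:analysis}.
The first shortens the numbers in a network, however widely its scales are spread.

\begin{lem}[compression]\label{lem:compress}
Let $\net$ have $\mu\le M/3$ arcs, and let $0<\lambda\le1$.
One can construct a network $\net^\circ$ with at most $3\mu$ arcs and with numbers of $O(\log(M/\lambda))$ bits, and assign to each arc $e$ of $\net$ an arc $e^\circ$ of $\net^\circ$, so that the following holds.
If $\tilde z$ is a $\delta$-approximation for $\net^\circ$ at $\lambda$ with $\delta\le1$, then $(\tilde z_{e^\circ})_e$, rounded to multiples of $K^{-3}$, is a $(\delta+M^{-4})$-approximation for $\net$ at $\lambda$.
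\end{lem}

The second turns the remaining part of the path $\lambda\mapsto z^\lambda$ into a new problem of the same kind.

\begin{lem}[recentering]\label{lem:recenter}
From an $M^{-3}$-approximation for $\net$ at $\lambda$, one can construct an admissible $1/4$-approximation $\bar z$ at $\lambda$, numbers $s_e\in2^{\mathbb Z}$, and a network $\hat\net$ on the same digraph, so that the following holds for all $\delta$ and all $0<\lambda'\le1$.
If $\zeta$ is a $\delta$-approximation for $\hat\net$ at $\lambda'$, then $(\bar z_e+s_e\zeta_e)_e$ is a $\delta$-approximation for $\net$ at $\lambda\lambda'$.
\end{lem}

If the given numbers have $O(B)$ bits, where $B\ge\log(M/\lambda)$, then both constructions take $O(M\log M)$ operations on numbers of $O(B)$ bits.
The third subroutine is the only one that calls Theorem~\ref{thm:mcf}.

\begin{lem}[base case]\label{lem:base}
If the numbers of $\net$ have $O(\log M)$ bits, then an $M^{-4}$-approximation at $\lambda=1/2$ can be computed with $M^{1+o(1)}$ bit operations.
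\end{lem}

Fix an integer $b\ge2$.
Algorithm~\ref{algo} divides the path from $\lambda=1$ to $\lambda=2^{-b^h}$ into $b$ parts and treats each part recursively with shorter numbers.

\begin{algorithm}[ht]
\caption{$\Solve(\net,h)$}\label{algo}
\textbf{Input.} An integer $h\ge0$ and a network $\net$ with at most $M/3^{h+1}$ arcs.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[$\langle1\rangle$] Compress $\net$ at $\lambda=2^{-b^h}$, obtaining $\net^\circ$.
\item[$\langle2\rangle$] If $h=0$, compute $\tilde z$ for $\net^\circ$ by Lemma~\ref{lem:base} and go to $\langle4\rangle$.
\item[$\langle3\rangle$] Set $\hat\net:=\net^\circ$, and $\bar z_e:=0$, $s_e:=1$ for all arcs of $\net^\circ$. For $j=1,\dots,b$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[$\langle$3-1$\rangle$] Set $\zeta:=\Solve(\hat\net,h-1)$ and $\tilde z_e:=\bar z_e+s_e\zeta_e$.
\item[$\langle$3-2$\rangle$] Recenter $\net^\circ$ from $\tilde z$ at $2^{-jb^{h-1}}$, obtaining new $\bar z$, $s$ and $\hat\net$.
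\end{enumerate}
\item[$\langle4\rangle$] Return $(\tilde z_{e^\circ})_e$, rounded as in Lemma~\ref{lem:compress}.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{thm:net}
Let $k\ge2$ be an integer.
Let $\net$ have $\mu$ arcs, satisfy \eqref{eq:class} with $9\mu$ in place of $M$, and have numbers of $O(k+\log\mu)$ bits.
For some $\lambda\le2^{-k}$, an admissible $1/4$-approximation at $\lambda$ with entries of $O(k+\log\mu)$ bits can be computed deterministically within either of the following bounds:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\textup{(i)}] $\mu^{1+o(1)}k$ operations on numbers of $O(k+\log\mu)$ bits;
\item[\textup{(ii)}] $(\mu k)^{1+o(1)}$ bit operations.
\end{enumerate}
\end{thm}

\subsection{Analysis}\label{subsec:analysis}
We first derive the theorem from the three lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We show by induction that $\Solve(\net,h)$ returns an $(h+2)M^{-4}$-approximation at $2^{-b^h}$.
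For $h=0$ this follows from Lemmas~\ref{lem:compress} and~\ref{lem:base}.
Let $h\ge1$, and note that $h+2\le M$.
By the induction hypothesis and Lemma~\ref{lem:recenter}, the $j$-th vector $\tilde z$ in step~$\langle3\rangle$ is an $(h+1)M^{-4}$-approximation for $\net^\circ$ at $2^{-jb^{h-1}}$.
In particular each recentering is legitimate.
Step~$\langle4\rangle$ adds $M^{-4}$ to the error, which completes the induction.

For an integer $D\ge1$ put $b=\lceil k^{1/D}\rceil$ and $M=\max\{M_0,3^{D+1}\mu\}$.
Run $\Solve(\net,D)$ and apply Lemma~\ref{lem:recenter} once more to get an admissible vector.
Charge each compression to the calling procedure.
There are $b^{D-h}$ calls at height $h$.
For $h\ge1$, each of them performs $O(bM\log M)$ operations of its own, on numbers of $O(b^h+\log M)$ bits.
Each call at height $0$ takes $M^{1+o(1)}$ bit operations.

The choice $D=1$ gives (i).
For (ii) take $D=\lceil\sqrt{\log_2k}\,\rceil$.
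Then $2^{D-2}\le k^{1/D}\le 2^D$, so $k\le b^D\le k(1+2^{2-D})^D=O(k)$, and both $b$ and $3^D$ are $k^{o(1)}$.
With fast integer arithmetic, the total number of bit operations is at most
$D\,b^{D+1}M^{1+o(1)}(\log k)^{O(1)}=(\mu k)^{1+o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Let $R=K^8$, and call $\lfloor\log_R\sigma_e\rfloor$ the \emph{level} of $e$.
Fix a level $j$ that occurs.
Call an arc \emph{fine} if its level is at most $j-2$, and \emph{coarse} if its level is at least $j+2$.
Let $\net'$ be obtained from $\net$ by contracting the fine arcs.
Let the \emph{window} $\net_j$ be obtained from $\net'$ by deleting the coarse arcs.
Lemma~\ref{lem:bounds} applies to all three networks.
Denote their minimizers at $\lambda$ by $z,z',z''$, corresponding potentials by $x,x',x''$, and their circulations by $y,y',y''$.
We regard the potentials as functions on the vertices of $\net$.
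Let $e$ be an arc of level $j$.

\emph{Contraction.}
Let $\theta$ lie strictly between the values of $x-x'$ at the two ends of $e$, and let $S$ be the set of vertices where $x-x'>\theta$.
Suppose that no fine arc crosses $S$.
Then both $y$ and $y'$ have zero net flow into $S$.
But each $g'_f$ is strictly increasing, so $y_f>y'_f$ on arcs $f$ entering $S$, and $y_f<y'_f$ on arcs leaving $S$.
This is a contradiction, because $e$ crosses $S$.
Thus for every such $\theta$ some fine arc crosses $S$.
Since $\nabla x'$ vanishes on fine arcs,
\[
\sigma_e|z_e-z'_e|\le\sum_{f\text{ fine}}\sigma_f|z_f|\le MKR^{j-1},\qquad\text{so}\qquad|z_e-z_e'|\le MK/R\le K^{-5}.
\]

\emph{Deletion.}
If $z'_e\ne z''_e$, take a set $S=\{x'-x''>\theta\}$ crossed by $e$.
By monotonicity again, the net flow of $y'-y''$ into $S$ along the arcs of $\net_j$ is at least $|y'_e-y''_e|$.
It equals the net flow of $y'$ out of $S$ along coarse arcs, which is at most $MK/R^{j+2}$.
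Hence
\[
|z'_e-z''_e|\le K\sigma_e|y'_e-y''_e|\le MK^2/R\le K^{-5}.
\]

\emph{Rounding.}
Divide all scales in $\net_j$ by $R^{j-1}$.
This does not change $z''$, and it puts the scales in $[1,R^3)$.
Round $\alpha$ and $\rho$ down to multiples of $1/R$, and adjust $\beta$ so that $\beta+\rho^2$ is rounded up to a multiple of $1/R$.
This preserves \eqref{eq:class} and changes each parameter by at most $5/R$.
Let $g^\circ_f$ and $z^\circ$ be the new costs and the new minimizer.
By Lemma~\ref{lem:bounds}, $z_f^\circ\in I_f$.
Orthogonality of tensions and circulations gives $\sum_f\bigl(g_f'(z''_f)-(g^\circ_f)'(z^\circ_f)\bigr)(z''_f-z^\circ_f)=0$, whence
\[
\frac{\|z''-z^\circ\|_2^2}{K}\le\sum_f\bigl((g_f^\circ)'(z_f^\circ)-g'_f(z^\circ_f)\bigr)(z''_f-z^\circ_f)\le\frac{5K\sqrt M}{R}\,\|z''-z^\circ\|_2 .
\]
So $\|z''-z^\circ\|_2\le K^{-5}$.

Let $\net^\circ$ be the disjoint union of the rounded windows, and let $e^\circ$ be the copy of $e$ in the window of its own level.
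Each arc lies in at most three windows.
All windows can be built by sorting the arcs by level and using a union--find structure.
The minimizers at $e$ and $e^\circ$ differ by at most $K^{-4}$, so the radii differ by at most $K^{-3}$.
The error of the rounded vector at $e$ is therefore at most $\delta r_e^\lambda+3K^{-3}\le(\delta+M^{-4})r_e^\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recenter}]
Write $z,y,r$ for $z^\lambda,y^\lambda,r^\lambda$.
Round the given vector to multiples of $K^{-3}$, obtaining a $2M^{-3}$-approximation $\tilde z$.
Let $F$ be a minimum spanning forest for the weights $\sigma_er_{e,\lambda}(\tilde z_e)$, whose squares are rational.
By \eqref{eq:stable},
\begin{equation}\label{eq:mst}
\sigma_fr_f\le4\sigma_er_e\quad\text{whenever $e\notin F$ and $f$ lies on the path in $F$ between the ends of $e$.}
\end{equation}
Let $\bar z$ agree with $\tilde z$ on $F$ and be such that $(\sigma_e\bar z_e)_e$ is a tension.
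Summing errors along paths in $F$ gives $|\bar z_e-z_e|\le8M^{-2}r_e$ for all $e$.
So $\bar z$ is an admissible $1/4$-approximation.
By \eqref{eq:deriv} and \eqref{eq:stable},
\[
|g'_{e,\lambda}(\bar z_e)-\sigma_ey_e|\le64M^{-2}\lambda/r_e .
\]
For $e\notin F$, let $\sigma_e\bar y_e$ be $g'_{e,\lambda}(\bar z_e)$ rounded to a multiple of $K^{-3}$.
Then $|\bar y_e-y_e|\le65M^{-2}\lambda/(\sigma_er_e)$.
Extend $\bar y$ to a circulation.
For $f\in F$, the difference $\bar y_f-y_f$ is a signed sum of the differences $\bar y_e-y_e$ over the arcs $e$ related to $f$ as in \eqref{eq:mst}.
Consequently, for all arcs,
\begin{equation}\label{eq:residual}
|g'_{e,\lambda}(\bar z_e)-\sigma_e\bar y_e|=O(M^{-1}\lambda/r_e).
\end{equation}

Let $s_e$ be the power of two with $r_{e,\lambda}(\bar z_e)\le s_e<2r_{e,\lambda}(\bar z_e)$, and put $\bar u_e=u_e(\bar z_e)$.
Define $\hat\net$ by
\[
\hat\sigma_e=\sigma_es_e,\qquad\hat\rho_e=\frac{\rho_es_e}{\bar u_e},\qquad\hat\beta_e=\frac{\beta_es_e^2}{\lambda\bar u_e^3},\qquad
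\hat\alpha_e=\hat\rho_e+\frac{s_e}{\lambda}\bigl(g'_{e,\lambda}(\bar z_e)-\sigma_e\bar y_e\bigr).
\]
Then $\hat\beta_e+\hat\rho_e^2=s_e^2/r_{e,\lambda}(\bar z_e)^2\in[1,4)$, and $|\hat\alpha_e-\hat\rho_e|=O(1/M)\le1/2$ by \eqref{eq:residual}.
So \eqref{eq:class} holds.
The function $\beta z^2/u$ exceeds its tangent at $\bar z$ by $\beta t^2/(\bar u^2(\bar u+\rho t))$ at the point $\bar z+t$.
Using this and $u_e(\bar z_e+s_e\zeta)=\bar u_e(1+\hat\rho_e\zeta)$, we obtain
\[
g_{e,\lambda\lambda'}(\bar z_e+s_e\zeta)=\text{const}+\bar y_e\hat\sigma_e\zeta+\lambda\,\hat g_{e,\lambda'}(\zeta),\qquad
r_{e,\lambda\lambda'}(\bar z_e+s_e\zeta)=s_e\,\hat r_{e,\lambda'}(\zeta).
\]
The terms $\bar y_e\hat\sigma_e\zeta_e$ sum to zero for admissible $\zeta$.
Hence the substitution matches the minimizers and the radii of the two problems, as required.
All sums along $F$ involve dyadic numbers of $O(B)$ bits, and they take $O(M)$ operations in total.
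\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Define $\psi_e(t)=g'_e(t/\sigma_e)/\sigma_e$ for $t\in\sigma_eI_e$, and extend $\psi_e$ continuously to $\real$ with slope $1$.
For some $U=M^{O(1)}$, all slopes of $\psi_e$ lie in $[1/U,U]$ and $|\psi_e(0)|\le U$.
The tension $t^*_e=\sigma_ez^\lambda_e$ and the circulation $y^*=y^\lambda$ satisfy $y_e^*=\psi_e(t_e^*)$.

Take a sufficiently large integer $N=M^{O(1)}$.
For integers $j$ put $c_e(j)=\lfloor N\psi_e^{-1}(j/N)\rfloor$, which can be found by binary search.
Define the convex function $C_e$ on $\mathbb Z$ by $C_e(0)=0$ and $C_e(j)-C_e(j-1)=c_e(j)$.
We minimize $C(Y)=\sum_eC_e(Y_e)$ over integral circulations.
Since $C_e(j)\ge j^2/(2U)-M^{O(1)}|j|$, there is a minimizer $Y^*$.
For the same reason there is $W=M^{O(1)}$ such that $C(Y)\le0$ implies $\|Y\|_\infty\le W$ and $C(Y)\ge-W$.

Start from $Y=0$ and repeat the following step.
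For each arc $e$ and each of its two directions, let $\kappa(1)\le\kappa(2)\le\cdots$ be the successive marginal costs of changing $Y_e$ by one unit in that direction.
For $\nu=0,\dots,\lceil\log_22W\rceil$, create an arc in that direction with capacity $2^\nu$ and cost $\kappa(2^{\nu+1}-1)$.
Find an integral minimum cost circulation on the created arcs by Theorem~\ref{thm:mcf}, and add it to $Y$.

By convexity the true change of $C$ is at most the cost of this circulation.
On the other hand, route $(Y^*-Y)/2$ by filling the created arcs in the order of $\nu$.
Flow at depth $v$ in the $\nu$-th arc has $v>2^\nu-1$, so its unit cost is at most $\kappa(\lceil2v\rceil)$.
Integrating over $v$ shows that this routing costs at most $(C(Y^*)-C(Y))/2$.
Thus each step at least halves the integer $C(Y)-C(Y^*)$, and after $O(\log M)$ steps $Y$ is optimal.

An optimal $Y$ has no cycle of negative marginal cost.
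So there is a potential $X$ with $c_e(Y_e)\le(\nabla X)_e\le c_e(Y_e+1)$ for all $e$.
Put $y=Y/N$ and $t_e=\psi_e^{-1}(y_e)$.
Then $\|t-\nabla X/N\|_\infty\le2U/N$, and orthogonality gives
\[
\frac{\|t-t^*\|_2^2}{U}\le\langle y-y^*,t-t^*\rangle=\langle y-y^*,t-\nabla X/N\rangle\le\frac{2U^2\sqrt M}{N}\,\|t-t^*\|_2 .
\]
Hence $c_e(Y_e)/N$ is within $3U^3\sqrt M/N$ of $t_e^*$.
Since $\sigma_er_e^\lambda\ge M^{-O(1)}$, the numbers $c_e(Y_e)/(N\sigma_e)$ form an $M^{-4}$-approximation when $N$ is large enough.
\end{proof}

\section{Computing geodesics in CAT(0) cubical complexes}\label{sec:geo}

\subsection{Poset with inconsistent pairs}
A finite \emph{PIP} is a finite poset $P$ with a symmetric relation $\smallsmile$ on incomparable elements such that $i\smallsmile j$, $i\preceq i'$ and $j\preceq j'$ imply $i'\smallsmile j'$.
Its \emph{standard embedding} is the set $\KP$ of all $x\in[0,1]^P$ satisfying
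\begin{equation}\label{eq:KP}
x_i=1\ \text{or}\ x_j=0\quad\text{for }i\prec j,\qquad\qquad x_i=0\ \text{or}\ x_j=0\quad\text{for }i\smallsmile j .
\end{equation}
This is a union of faces of $[0,1]^P$, its \emph{cells}.
The distance $d(p,q)$ is the infimum of the Euclidean lengths of paths in $\KP$ from $p$ to $q$.

\begin{thm}[Ardila, Owen and Sullivant~\cite{Ard}]
The complex $\KP$ is CAT(0), and every finite CAT(0) cubical complex is isomorphic to some $\KP$.
\end{thm}
The only consequence of the CAT(0) property that we need is that two points are joined by a unique geodesic~\cite[Proposition II.1.4]{Bri}.

Call a pair \emph{basic} if it is a cover relation or a minimal inconsistent pair.
The conditions \eqref{eq:KP} for basic pairs imply all the others, by following chains of covers.
The input lists the elements and the basic pairs, and $m$ is the length of this list.
Listing further comparable or inconsistent pairs does no harm, provided that they are counted in $m$.

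\subsection{Schedule}
Fix distinct $p,q\in\KP$.
Let $Q=\{i\in P\mid p_i\ne q_i\}$ and $a_i=|p_i-q_i|$.
The condition for a basic pair has the form ``$x_i=c_i$ or $x_j=c_j$'' with $c_i,c_j\in\{0,1\}$.
If $p$ and $q$ satisfy the same alternative, then the condition holds on the whole box spanned by $p$ and $q$.
This is always the case if $i\notin Q$ or $j\notin Q$.
If $i,j\in Q$, then $p$ and $q$ satisfy different alternatives, say $q_i=c_i$ and $p_j=c_j$.
We then write $i\to j$, and the condition reads
\begin{equation}\label{eq:prec}
x_i=q_i\quad\text{or}\quad x_j=p_j .
\end{equation}
Thus every point of $\KP$ satisfies \eqref{eq:prec} for all $i\to j$, and every point of the box that does so lies in $\KP$.

Define a digraph $G=(V,A)$ with vertices $\bot$, $\top$, and $i^-,i^+$ for $i\in Q$.
For each $i\in Q$ it has an arc $i^-i^+$, also called $i$, of weight $w_i=a_i^2$.
It also has arcs of weight $w_e=0$, namely $\bot i^-$ and $i^+\top$ for $i\in Q$, and $i^+j^-$ for $i\to j$.

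\begin{defi}[schedule]
A \emph{schedule} is a vector $\pi\in\real^V$ with $\pi_\bot=0$ whose tension $\tau=\nabla\pi$ is nonnegative and has $\tau_i>0$ for $i\in Q$.
Its \emph{value} is
\[
\Psi(\pi)=\pi_\top+\sum_{i\in Q}\frac{a_i^2}{\tau_i}.
\]
Its \emph{path} $\gamma_\pi:[0,\pi_\top]\to[0,1]^P$ starts at $p$.
Each coordinate $i\in Q$ moves from $p_i$ to $q_i$ at constant speed during $[\pi_{i^-},\pi_{i^+}]$, and coordinates are otherwise constant.
\end{defi}

A \emph{unit flow} is a nonnegative flow of value $1$ from $\bot$ to $\top$ in $G$.

\begin{thm}\label{thm:schedule}
The digraph $G$ is acyclic.
For every schedule $\pi$, the path $\gamma_\pi$ joins $p$ to $q$ in $\KP$ and has length at most $\Psi(\pi)/2$.
The function $\Psi$ has a unique minimizer $\pi^*$, and $\gamma_{\pi^*}$ is the geodesic from $p$ to $q$ with unit speed.
Moreover,
\begin{equation}\label{eq:minmax}
d(p,q)=\frac12\min_{\pi\text{ schedule}}\Psi(\pi)=\max_{f\text{ unit flow}}\ \sum_{i\in Q}a_i\sqrt{f_i}.
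\end{equation}
\end{thm}
\begin{proof}
If $i\to j$, then in $\gamma_\pi$ coordinate $i$ arrives before coordinate $j$ departs.
So \eqref{eq:prec} holds at all times, and $\gamma_\pi$ stays in $\KP$.
Its length is
\[
\int_0^{\pi_\top}\|\dot\gamma_\pi\|\le\frac12\int_0^{\pi_\top}\bigl(1+\|\dot\gamma_\pi\|^2\bigr)=\frac{\Psi(\pi)}2,
\]
with equality only if it has unit speed.

Conversely, let $\gamma:[0,d]\to\KP$ be the unit speed geodesic, where $d=d(p,q)$.
Put $\pi_\bot=0$ and $\pi_\top=d$.
Let $\pi_{i^+}$ be the first time at which $\gamma_i=q_i$, and let $\pi_{i^-}$ be the last earlier time at which $\gamma_i=p_i$.
Suppose that $i\to j$.
At every time strictly between $\pi_{j^-}$ and $\pi_{j^+}$ we have $\gamma_j\ne p_j$, and hence $\gamma_i=q_i$ by \eqref{eq:prec}.
So $\pi_{i^+}\le\pi_{j^-}$, and $\pi$ is a schedule.
As a directed cycle would contain an arc $i\in Q$, the digraph is acyclic.
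The Cauchy--Schwarz inequality gives $a_i^2/\tau_i\le\int_0^d\dot\gamma_i^2$, so $\Psi(\pi)\le2d$.
Hence $\min\Psi=2d$, and the path of any minimizer is the unit speed geodesic.
A schedule is determined by its path, so the minimizer is unique.

For a unit flow $f$ and a schedule $\pi$ we have $\pi_\top=\sum_ef_e\tau_e$.
Therefore $\Psi(\pi)\ge\sum_i(f_i\tau_i+a_i^2/\tau_i)\ge2\sum_ia_i\sqrt{f_i}$.
The Karush--Kuhn--Tucker conditions at $\pi^*$ provide a unit flow $f^*$ with
\begin{equation}\label{eq:kkt}
f_i^*(\tau_i^*)^2=a_i^2\quad(i\in Q),\qquad\qquad f_e^*\tau_e^*=0\quad(e\notin Q),
\end{equation}
and these conditions say exactly that both inequalities are equalities.
\end{proof}

\subsection{Main theorem}
Let $0<\epsilon\le1/2$ and $L=\log_2(m/\epsilon)$.
We assume that the coordinates of $p$ and $q$ are rationals of $O(L)$ bits.
Longer coordinates can be truncated first, which moves each point within its cell by at most $\epsilon/8$.

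\begin{thm}\label{thm:main}
One can deterministically compute a schedule $\hat\pi$, with entries of $O(L)$ bits, such that $\Psi(\hat\pi)\le2d(p,q)+2\epsilon$.
In particular, $\gamma_{\hat\pi}$ has length at most $d(p,q)+\epsilon$.
This can be done within either of the following bounds:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\textup{(i)}] $m^{1+o(1)}\log(1/\epsilon)$ operations on numbers of $O(L)$ bits;
\item[\textup{(ii)}] $(m\log(1/\epsilon))^{1+o(1)}$ bit operations.
\end{enumerate}
\end{thm}
\begin{proof}
The digraph $G$ has $\mu\le3m$ arcs and at most $\mu+1$ vertices, and it is built with $O(m)$ operations.
Each arc lies on an evident path from $\bot$ to $\top$ with at most five arcs.
Averaging these $\mu$ paths gives a unit flow $\bar f$ with $1/\mu\le\bar f_e\le1$.
Let $\bar\pi_v$ be $2\mu$ times the position of $v$ in a topological order, counted from zero.
Then $\bar\tau=\nabla\bar\pi$ satisfies $2\mu\le\bar\tau_e\le2\mu^2$.

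Choose $\sigma_e\in2^{\mathbb Z}$ with $1\le\sigma_e^2(w_e/\bar\tau_e^3+1/\bar\tau_e^2)<4$, and put
\[
\rho_e=\frac{\sigma_e}{\bar\tau_e},\qquad\beta_e=\frac{w_e\sigma_e^2}{\bar\tau_e^3},\qquad\alpha_e=\rho_e\Bigl(\bar f_e\bar\tau_e-\frac{w_e}{\bar\tau_e}\Bigr).
\]
Since $w_e\le1$, we have $\rho_e\le\alpha_e\le4\mu^2$.
So this network satisfies the hypotheses of Theorem~\ref{thm:net} with $k=\lceil\log_2(\mu/\epsilon)\rceil$.
The substitution $\tau_e=\bar\tau_e+\sigma_ez_e=\bar\tau_eu_e(z_e)$ identifies admissible vectors with schedules of positive tension, and it gives
\[
g_{e,\lambda}(z_e)=\bar f_e\tau_e+\frac{w_e}{\tau_e}-\lambda\log\tau_e+\text{const},\qquad
\sigma_er_{e,\lambda}(z_e)=\Bigl(\frac{w_e}{\lambda\tau_e^3}+\frac1{\tau_e^2}\Bigr)^{-1/2}.
\]

Apply Theorem~\ref{thm:net}.
Let $\hat\pi$ be the schedule corresponding to its output, and let $\hat\tau=\nabla\hat\pi$.
Let $\tau$ correspond to the exact minimizer $z^\lambda$.
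Then $f_e=w_e/\tau_e^2+\lambda/\tau_e$ defines a unit flow, because $\bar f-f=y^\lambda$ is a circulation.
The approximation guarantee gives $|\hat\tau_e-\tau_e|\le\tau_e/4$ and $w_e(\hat\tau_e-\tau_e)^2/\tau_e^3\le\lambda/16$.
Hence
\begin{align*}
\Psi(\hat\pi)=\sum_e\Bigl(f_e\hat\tau_e+\frac{w_e}{\hat\tau_e}\Bigr)
&=\sum_e\Bigl(\frac{2w_e}{\tau_e}+\frac{w_e(\hat\tau_e-\tau_e)^2}{\tau_e^2\hat\tau_e}+\frac{\lambda\hat\tau_e}{\tau_e}\Bigr)\\
&\le2\sum_{i\in Q}a_i\sqrt{f_i}+2\mu\lambda\le2d(p,q)+2\epsilon,
\end{align*}
where the last step uses \eqref{eq:minmax} and $\lambda\le\epsilon/\mu$.
\end{proof}

\begin{rem}
The problem in~\cite{Hay} asks for an explicit list of breakpoints.
Evaluating $\gamma_{\hat\pi}$ at the at most $2n+2$ times $\hat\pi_v$ produces this list with $O(n^2)$ further operations.
Consecutive points lie in a common cell, so the segments between them are geodesics.
That problem is therefore solved with $n^{2+o(1)}\log(1/\epsilon)$ operations.
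\end{rem}

\begin{rem}
The input may occupy $\Omega(m+nL)$ bits.
So bound (ii) is almost linear in the input length when $m=n^{1+o(1)}$, for every $\epsilon$, and when $L=m^{o(1)}$, for every $P$.
We do not know whether $(m+nL)^{1+o(1)}$ is attainable in the remaining range.
Also, unlike the midpoint method of~\cite{Hay}, our method depends on the cubical structure and says nothing about general CAT(0) spaces.
\end{rem}

\section{Computing geodesics exactly}\label{sec:exact}

\begin{prob}\label{prob:exact}
Given a PIP $P$ and rational points $p,q\in\KP$, list in order the cells whose relative interiors meet the geodesic from $p$ to $q$.
\end{prob}

\begin{thm}\label{thm:exact}
Problem~\ref{prob:exact} and \PosSLP{} are equivalent under polynomial time Turing reductions. More precisely:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[\textup{(i)}] Problem~\ref{prob:exact} can be solved with polynomially many arithmetic operations and comparisons on rationals of unrestricted length, and hence in polynomial time with an oracle for \PosSLP.
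\item[\textup{(ii)}] \PosSLP{} reduces in polynomial time to the following question.
Given a poset $P$ without inconsistent pairs and $i,j\in P$, does the geodesic from $\bm0$ to $\bm1$ in $\KP$ contain a point $x$ with $0<x_i<1$ and $0<x_j<1$?
\end{enumerate}
\end{thm}

\subsection{Proof of the upper bound}
We use two known results.

\begin{thm}[V\'egh~\cite{Veg}]\label{thm:vegh}
A nonnegative flow with prescribed demands minimizing $\sum_e(c_ef_e^2+d_ef_e)$, where $c_e\ge0$, can be found with $O(\mu^4\log\mu)$ additions, subtractions, multiplications, divisions and comparisons.
Here $\mu$ is the number of arcs.
\end{thm}

\begin{thm}[a weak form of the bounds in~\cite{Bas}]\label{thm:ball}
Consider a system of polynomial equations and weak inequalities of degree at most three, with rational coefficients and encoding length $N$.
If it has a real solution, then it has one of norm at most $2^{2^{N^{O(1)}}}$.
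\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\,\textup{(i)}]
Let $N$ be the input length.
By Theorem~\ref{thm:schedule}, it suffices to compare $\pi^*_v$ with $\pi^*_{v'}$ for all vertices $v,v'$ of $G$.
Consider the system in $(\pi,f,\xi)$ which says that $\pi_\bot=0$, that $\nabla\pi\ge0$, that $f$ is a unit flow, that \eqref{eq:kkt} holds for $(\nabla\pi,f)$, and that $\xi(\pi_v-\pi_{v'})=1$.
Every solution has $\pi=\pi^*$.
By Theorem~\ref{thm:ball}, a nonzero difference $\pi^*_v-\pi^*_{v'}$ therefore has absolute value at least $2^{-2^{N^{O(1)}}}$.
So it is enough to approximate $\pi^*$ with doubly exponentially small error.

Since $f_i^*>0$ for all $i\in Q$, every vertex lies on a path carrying positive flow.
By \eqref{eq:kkt}, $\pi_v^*$ is then the length of a longest path from $\bot$ to $v$, where each arc $i\in Q$ has length $\tau_i^*$ and the other arcs have length zero.
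It thus suffices to approximate $(\tau_i^*)_{i\in Q}$.
In the rest of the proof, norms are taken over $Q$.

Put $a=\min_{i\in Q}a_i$ and $\Lambda=192n^3/a^4$.
Moving the coordinates one at a time shows that $d(p,q)\le n$.
Together with $f_i^*\le1$, this gives $a_i\le\tau_i^*\le n$.
For every schedule $\pi$, the identity $\pi_\top=\sum_ef^*_e\tau_e$ and \eqref{eq:kkt} give
\[
\Psi(\pi)-2d(p,q)\ge\sum_{i\in Q}\frac{a_i^2(\tau_i-\tau_i^*)^2}{(\tau_i^*)^2\tau_i}.
\]
Also $\tau_i\le\Psi(\pi)$.
So Theorem~\ref{thm:main}, with $\epsilon=2^{-N^{O(1)}}$, yields in polynomial time a vector $\tau$ with $\|\tau-\tau^*\|_2\le1/(2\Lambda)$.

Given such a $\tau$, use Theorem~\ref{thm:vegh} to find a unit flow $f$ minimizing
$\sum_{i\in Q}\bigl(\tau_i^3f_i^2/(4a_i^2)-3\tau_if_i/2\bigr)$, and take the Newton step
\[
\tau_i^+=\frac{3\tau_i}2-\frac{\tau_i^3f_i}{2a_i^2}.
\]
Optimality of $f$ gives $\sum_i\tau_i^+(f_i-f_i^*)\ge0$.
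We also have $\sum_i\tau_i^*f_i\le\pi_\top^*=\sum_i\tau_i^*f_i^*$.
Adding these yields $\sum_i(\tau_i^+-\tau_i^*)(f_i-f_i^*)\ge0$.
Now $f_i$ is the value at $\tau_i^+$ of the tangent to $t\mapsto a_i^2/t^2$ at $\tau_i$, and $f_i^*=a_i^2/(\tau_i^*)^2$.
Since $a_i/2\le\tau_i\le2n$, Taylor's theorem gives
\[
f_i-f_i^*=-\frac{2a_i^2}{\tau_i^3}(\tau_i^+-\tau_i^*)-\varrho_i,\qquad|\varrho_i|\le\frac{48}{a^2}(\tau_i-\tau_i^*)^2 .
\]
It follows that $\frac{a^2}{4n^3}\|\tau^+-\tau^*\|_2^2\le\|\varrho\|_2\|\tau^+-\tau^*\|_2$, and so $\|\tau^+-\tau^*\|_2\le\Lambda\|\tau-\tau^*\|_2^2$.
After $h$ steps the error is at most $2^{-2^h}$.
Thus $N^{O(1)}$ steps suffice, and the comparison threshold is obtained by repeated squaring.

Finally, each rational in this computation can be stored as a pair of straight-line programs.
Each comparison is then decided by a constant number of \PosSLP{} queries, as in~\cite{All}.
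\end{proof}

\subsection{Proof of the hardness}
We first put a straight-line program into a form that uses only sums and squares.
A reduction of this kind appears in Tarasov and Vyalyi~\cite{Tar}; we include a proof of the layered version that we need.

\begin{lem}\label{lem:normal}
From a straight-line program with $k-1$ steps computing an integer $N$, one can construct in polynomial time nonnegative integer matrices $C_1,\dots,C_k$, of dimensions $O(k^2)$ and with row sums at most $40$, and two indices $v_1,v_2$, with the following property.
If $Y^{(0)}=(1)$ and $Y_v^{(j)}=\sum_u(C_j)_{vu}(Y_u^{(j-1)})^2$, then $Y^{(k)}_{v_1}-Y^{(k)}_{v_2}$ is a positive integer multiple of $N$.
\end{lem}
\begin{proof}
Let $n_1=1,n_2,\dots,n_k=N$ be the values computed by the program.
Put $\lambda_1=1$ and $\lambda_{j+1}=4\lambda_j^2$.
Let $Z^{(j)}$ list the numbers $\lambda_j(n_a\pm n_b)$ for $a,b\le j$.
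We have
\[
\lambda_{j+1}n_an_b=(\lambda_j(n_a+n_b))^2-(\lambda_j(n_a-n_b))^2\qquad\text{and}\qquad n_a=n_an_1 .
\]
So each entry of $Z^{(j+1)}$ is a signed sum of at most eight squares of entries of $Z^{(j)}$.
Represent each entry $Z$ of $Z^{(j)}$ by three nonnegative entries $A$, $B$, $A+B$ of $Y^{(j)}$, where $Z=A-B$.
For $Z^{(1)}=(2,0)$ this is immediate.
Since $Z^2=2A^2+2B^2-(A+B)^2$, collecting the positive and the negative terms expresses the next triples in the required form.
Let $v_1,v_2$ index the entries $A,B$ that represent $\lambda_k(n_k+n_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}\,\textup{(ii)}]
Replacing $N$ by $2N-1$, we may assume that $N\ne0$.
Apply Lemma~\ref{lem:normal}, and put $k'$ copies of the $1\times1$ matrix $(1)$ in front of $C_1$.
Here $k'=c'k$ for a sufficiently large absolute constant $c'$.
We obtain \emph{nodes} arranged in layers $0,\dots,\ell$, where $\ell=k'+k$, and each node $v$ has a value $Y_v$.
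Each of the layers $0,\dots,k'$ is a single node of value $1$.

For nodes $u,v$ in adjacent layers, let $\kappa_{uv}=\kappa_{vu}$ be the corresponding matrix entry, and let $\kappa_{uv}=0$ for all other pairs.
Put $\kappa_v=\sum_u\kappa_{uv}$ and $\Delta=\max_v\kappa_v=O(k^2)$.
Let $H=H_0\Delta$ for a sufficiently large absolute integer constant $H_0$.
The implied constants below do not depend on $H_0$ or $c'$.
A node is \emph{outer}, with $\theta_v=2$, if the index of its layer has the parity of $\ell$.
Otherwise it is \emph{inner}, with $\theta_v=1$.

\emph{The poset.}
Let $\iota_v=1$ for the node of layer $0$, and $\iota_v=0$ otherwise.
Define $\xi_v,\zeta_v$ by
\begin{equation}\label{eq:tuning}
-\frac{\xi_v}{(3+\theta_v)^2}+\frac{\zeta_v}{(3-\theta_v)^2}=2\theta_v\kappa_v-\iota_v,\qquad
\frac{\xi_v}{(3+\theta_v)^3}+\frac{\zeta_v}{(3-\theta_v)^3}=H-2\kappa_v .
\end{equation}
If $l$ and $h$ denote the two right sides, the solution is
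\[
6\xi_v=(3+\theta_v)^3\bigl((3-\theta_v)h-l\bigr),\qquad6\zeta_v=(3-\theta_v)^3\bigl((3+\theta_v)h+l\bigr).
\]
These are positive integers of order $\Theta(H)$.
Let $\Gamma$ be the digraph with vertices $\bot$, $\top$, and $v,\bar v$ for each node $v$, and with the following parallel arcs:
\begin{itemize}\setlength{\itemsep}{0pt}
\item for $u$ inner and $v$ outer, $6\kappa_{uv}$ copies of each of $uv$ and $\bar v\bar u$, and $162\kappa_{uv}$ copies of each of $\bar uv$ and $\bar vu$;
\item for each node $v$, $6\xi_v$ copies of each of $\bot v$ and $\bar v\top$, and $6\zeta_v$ copies of each of $v\top$ and $\bot\bar v$.
\end{itemize}
If $\bot,\bar v,v,\top$ are placed at $-3,-\theta_v,\theta_v,3$, then all arcs point to the right, so $\Gamma$ is acyclic.
Let $P$ be the set of arcs of $\Gamma$, with $e\preceq f$ if some directed path begins with $e$ and ends with $f$.
It has polynomial size.

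\emph{The geodesic.}
Take $p=\bm0$ and $q=\bm1$.
In a schedule, all arcs entering a vertex of $\Gamma$ finish before any arc leaving it starts.
So we can choose a time $\phi$ at each vertex and stretch the interval of every arc to the times at its two ends.
This lowers $\Psi$ unless nothing changes.
Conversely, every $\phi$ that increases along the arcs gives a schedule.
Hence, after an affine change of time, the geodesic is given by the $\phi$ that minimizes $\sum_e1/(\nabla\phi)_e$ subject to $\phi_\bot=-3$ and $\phi_\top=3$.

This objective is strictly convex and invariant under the reflection $\phi_v\leftrightarrow-\phi_{\bar v}$.
So its minimizer has the form $\phi_v=-\phi_{\bar v}=\theta_v+y_v$, where $y$ minimizes
\[
E(y)=\sum_{u\text{ inner},\,v\text{ outer}}\kappa_{uv}\Bigl(\frac1{1+y_v-y_u}+\frac{27}{3+y_v+y_u}\Bigr)
+\sum_v\Bigl(\frac{\xi_v}{3+\theta_v+y_v}+\frac{\zeta_v}{3-\theta_v-y_v}\Bigr)
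\]
on the domain where all denominators are positive.
Up to terms of degree at least four, the first bracket equals
\[
10-2y_u-4y_v+2y_u^2+2y_v^2+\tfrac23y_u^3-4y_u^2y_v+2y_uy_v^2-\tfrac43y_v^3 .
\]
The point of the construction is that there is no term $y_uy_v$.
By \eqref{eq:tuning}, the linear and quadratic parts of $E$ are $-\sum_v\iota_vy_v$ and $H\sum_vy_v^2$.
The second sum in $E$ is $\Omega(H)$-strongly convex on the whole domain, and the gradient of $E$ at $0$ has norm $1$.
Therefore $0<\|y\|_2=O(1/H)$.

Put $c_j=2$ if layer $j$ is outer, and $c_j=-1$ if it is inner.
For $v$ in layer $j\ge1$, the equation $\partial E/\partial y_v=0$ reads
\begin{equation}\label{eq:gate}
y_v=\frac{c_j}H\sum_u\kappa_{uv}y_u^2+O\Bigl(y_v^2+\frac1H\sum_u\kappa_{uv}\bigl(|y_uy_v|+|y_u|^3\bigr)\Bigr).
\end{equation}

\emph{Feedback is negligible.}
Let $\eta_j\le1/2$ be the maximum of $|y_v|$ over layer $j$, and let $\eta_{\ell+1}=0$.
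The error terms in \eqref{eq:gate} that contain $y_v$ are $O(|y_v|/H)$ and can be absorbed into the left side.
Since $\Delta/H=1/H_0$ is small, we get $\eta_j\le(\eta_{j-1}^2+\eta_{j+1}^2)/2$ for $1\le j\le\ell$.
Downward induction on $j$ now gives $\eta_j\le\eta_{j-1}^2$, because $\eta_{j+1}\le\eta_j$ implies $\eta_j\le\eta_{j-1}^2/2+\eta_j/2$.
In particular $\eta_0>0$, as $y\ne0$.
Substituting these bounds into \eqref{eq:gate} yields
\begin{equation}\label{eq:gate2}
y_v=\frac{c_j}H\Bigl(\sum_{u\text{ in layer }j-1}\kappa_{uv}y_u^2+O(\Delta\eta_{j-1}^3)\Bigr).
\end{equation}
For $1\le j\le k'$ the sum in \eqref{eq:gate2} equals $\eta_{j-1}^2$, while $\Delta\eta_{j-1}=O(1/H_0)$.
So $\eta_{j-1}>0$ implies $\eta_j>0$.
Hence $\eta:=\eta_{k'}$ satisfies $0<\eta\le2^{-2^{k'}}$.

\emph{The remaining layers evaluate the program.}
Let $\omega_{k'}=\pm\eta$ be the value of $y$ at the node of layer $k'$, and let $\omega_j=c_j\omega_{j-1}^2/H$ for $j>k'$.
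For $v$ in layer $j\ge k'$ put $\hat Y_v=y_v/\omega_j$.
For $j>k'$, equation \eqref{eq:gate2} becomes
\[
\hat Y_v=\sum_u\kappa_{uv}\hat Y_u^2+O\bigl(\Delta\eta\max_u\hat Y_u^2\bigr),
\]
where $u$ ranges over layer $j-1$.
The true values $Y_v$ satisfy the same recursion without the error term, and they are at most $B=40^{2^k}$.
Let $\delta_j$ be the maximum of $|\hat Y_v-Y_v|$ over layer $j$.
Then $\delta_{k'}=0$, and as long as $\delta_{j-1}\le1$ we have $\delta_j\le120B\delta_{j-1}+O(\Delta\eta B^2)$.
By induction, $\delta_j\le2^{O(k2^k)}\eta<1/2$ for all $k'\le j\le\ell$, provided that $c'$ is large enough.

Now $Y_{v_1}-Y_{v_2}$ is a nonzero integer with the sign of $N$, and $\omega_\ell>0$ because the last layer is outer.
Thus $N>0$ if and only if $\phi_{v_1}>\phi_{v_2}$.
Let $i$ be an arc $\bot v_1$ and $j$ an arc $v_2\top$.
Along the geodesic, $x_i$ lies strictly between $0$ and $1$ exactly during $(-3,\phi_{v_1})$, and $x_j$ does so exactly during $(\phi_{v_2},3)$.
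These intervals meet if and only if $N>0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Abr} A. Abrams and R. Ghrist, State complexes for metamorphic robots, \emph{Int. J. Robotics Res.} 23 (2004).
\bibitem{Adi} D. Adil, R. Kyng, R. Peng and S. Sachdeva, Iterative refinement for $\ell_p$-norm regression, \emph{Proc. SODA} (2019).
\bibitem{All} E. Allender, P. B\"urgisser, J. Kjeldgaard-Pedersen and P. B. Miltersen, On the complexity of numerical analysis, \emph{SIAM J. Comput.} 38 (2009).
\bibitem{Ard} F. Ardila, M. Owen and S. Sullivant, Geodesics in CAT(0) cubical complexes, \emph{Adv. in Appl. Math.} 48 (2012).
\bibitem{Aup} G. Aupy, A. Benoit, F. Dufoss\'e and Y. Robert, Reclaiming the energy of a schedule: models and algorithms, arXiv:1204.0939.
\bibitem{Bas} S. Basu and M.-F. Roy, Bounding the radii of balls meeting every connected component of semi-algebraic sets, \emph{J. Symbolic Comput.} 45 (2010).
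\bibitem{Bil} L. J. Billera, S. P. Holmes and K. Vogtmann, Geometry of the space of phylogenetic trees, \emph{Adv. in Appl. Math.} 27 (2001).
\bibitem{Bra} J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva and A. Sidford, A deterministic almost-linear time algorithm for minimum-cost flow, \emph{Proc. FOCS} (2023); arXiv:2309.16629.
\bibitem{Bri} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{Can} J. Canny and J. Reif, New lower bound techniques for robot motion planning problems, \emph{Proc. FOCS} (1987).
\bibitem{Che} L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg and S. Sachdeva, Maximum flow and minimum-cost flow in almost-linear time, \emph{J. ACM} 72 (2025).
\bibitem{CheMaf} V. Chepoi and D. Maftuleac, Shortest path problem in rectangular complexes of global nonpositive curvature, \emph{Comput. Geom.} 46 (2013).
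\bibitem{Ete} K. Etessami and M. Yannakakis, On the complexity of Nash equilibria and other fixed points, \emph{SIAM J. Comput.} 39 (2010).
\bibitem{Goo} A. Goodwin, A. S. Lewis, G. L\'opez-Acedo and A. Nicolae, Convex optimization on CAT(0) cubical complexes, arXiv:2405.01968.
\bibitem{Hae} T. Haettel, N. Hoda and H. Petyt, $\ell^p$ metrics on cell complexes, arXiv:2302.03801.
\bibitem{Hay} K. Hayashi, A polynomial time algorithm to compute geodesics in CAT(0) cubical complexes, \emph{Proc. ICALP} (2018); arXiv:1710.09932.
\bibitem{Hoc} D. S. Hochbaum and J. G. Shanthikumar, Convex separable optimization is not much harder than linear optimization, \emph{J. ACM} 37 (1990).
\bibitem{Mil} E. Miller, M. Owen and J. S. Provan, Polyhedral computational geometry for averaging metric phylogenetic trees, \emph{Adv. in Appl. Math.} 68 (2015).
\bibitem{OwePro} M. Owen and J. S. Provan, A fast algorithm for computing geodesic distances in tree space, \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.} 8 (2011).
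\bibitem{Sch} A. Sch\"onhage, Schnelle Berechnung von Kettenbruchentwicklungen, \emph{Acta Inform.} 1 (1971).
\bibitem{Sim} B. Simon, J. Falk, N. Megow and J. Teich, Energy minimization in DAG scheduling on MPSoCs at run-time: theory and practice, arXiv:1912.09170.
\bibitem{Tar} S. P. Tarasov and M. N. Vyalyi, Semidefinite programming and arithmetic circuit evaluation, \emph{Discrete Appl. Math.} 156 (2008).
\bibitem{Vav} S. A. Vavasis and Y. Ye, A primal-dual interior point method whose running time depends only on the constraint matrix, \emph{Math. Program.} 74 (1996).
\bibitem{Veg} L. A. V\'egh, A strongly polynomial algorithm for a class of minimum-cost flow problems with separable convex objectives, \emph{SIAM J. Comput.} 45 (2016); arXiv:1110.4882.
\end{thebibliography}
\end{document}
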